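\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{quest}[theorem]{Question}

\newcommand{\stw}{\operatorname{stw}}
\newcommand{\tw}{\operatorname{tw}}

\title{Three ways to add an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{local track number} of a graph is the least $k$ such that its edges can be covered by interval subgraphs, at most $k$ of which contain any one vertex. Knauer and Ueckerdt proved that it never exceeds the simple tree-width. We give a short, self-contained proof that treats all widths at once. The same construction shows that a graph of simple tree-width $k$ is the union of $k+1$ interval graphs with no vertex in all of them.
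\end{abstract}

\section{Introduction}\label{sec:int}

Representing a vertex by several intervals is a classical way to extend interval graphs. With all intervals on one line, the number needed per vertex is the \emph{interval number} $i(H)$ of Trotter and Harary~\cite{TH}. The least number of interval graphs whose union is $H$ is the \emph{track number} $t(H)$ of Gy\'arf\'as and West~\cite{GW}. Knauer and Ueckerdt~\cite{KU} recognized these as the folded and the global instance of a general covering problem. They introduced the local instance, the \emph{local track number} $t_\ell(H)$, which lies between the two. For recent work on this framework see~\cite{GS,GSU}.

Table~\ref{tab:overview} shows the extremal values found in~\cite{KU} for graphs of bounded tree-width and of bounded simple tree-width. The upper bounds $k+1$ already hold for covers by star forests. The difficult upper bound is
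\[
 t_\ell(H)\leq \stw(H)
\]
\cite[Theorem~14]{KU}, and the goal of this paper is a simpler proof of it.

\begin{table}[htb]
 \centering
 \renewcommand{\arraystretch}{1.15}
 \begin{tabular}{|c|c|c|c|}
  \hline
  & $t$ & $t_\ell$ & $i$\\
  \hline
  $\stw\leq k$ & $k+1$ & $k$ & $k$\\
  $\tw\leq k$ & $k+1$ & $k+1$ & $k+1$\\
  \hline
 \end{tabular}
 \caption{Maximum values for $k\geq 3$, from~\cite{KU}.}
 \label{tab:overview}
\end{table}

The only earlier proof we know is the original one. For width $2$ it invokes a theorem of Kostochka and West on outerplanar graphs~\cite{KW}. For width $k\geq3$ it adds the vertices one at a time and covers the graph by special interval graphs called slugs. Every clique that may still receive a vertex is assigned a spine-end or a leaf-end of a slug, and an end serves at most two cliques. Each step therefore has to produce and distribute ends for $k$ new cliques, which takes a general rule and four further cases.

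We keep the vertex-by-vertex induction and the use of spine-ends. The simplification comes from replacing leaf-ends by something that is never used up: a portion of a line covered by exactly two vertices. One such portion serves every clique containing both vertices. This leaves at most two new cliques to be provided for, and an interval has two ends. The exception is a vertex without earlier neighbors, which can afford a separate interval for each new clique. Slugs, the distribution of leaf-ends, and the appeal to~\cite{KW} all disappear.

The tools are not new. Displayed vertices, displayed edges, and uncovered ends of intervals go back to Scheinerman and West~\cite{SW}. Gu\'egan, Knauer, Rollin, and Ueckerdt~\cite{GKRU} bound the interval number of planar graphs by keeping a displayed edge in every inner face. Heldt, Knauer, and Ueckerdt~\cite{HKU} represent subgraphs of planar $3$-trees by grid paths, keeping in every face a displayed edge or a certain crossing. Our invariant adapts this kind of alternative to arbitrary width, and to the requirement that the intervals of a vertex lie on different lines.

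Section~\ref{sec:def} contains the definitions and the three operations from which we build a cover. In Section~\ref{sec:results} we prove the bound and recall why it is tight. We close with a question in Section~\ref{sec:fur}. All graphs are finite and simple.

\section{Covers and Representations}\label{sec:def}

\subsection{Simple Tree-width}

To \emph{stack} a new vertex onto a clique is to join it to precisely the vertices of that clique. For $k\geq1$, a \emph{simple $k$-tree} arises from a $(k+1)$-clique by repeatedly stacking onto $k$-cliques, using no $k$-clique twice. The \emph{simple tree-width} $\stw(H)$ is the least $k$ for which $H$ is a subgraph of a simple $k$-tree.

\subsection{Tracks}

A \emph{track} is a copy of the real line. A \emph{representation} of $H$ gives each vertex finitely many closed intervals of positive length, at most one per track, such that two vertices are adjacent if and only if they have intersecting intervals on some track. It is \emph{$k$-local} if each vertex has at most $k$ intervals. Every track defines an interval subgraph of $H$, so $t_\ell(H)\leq k$ holds exactly when $H$ has a $k$-local representation.

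\begin{definition}
 A track \emph{displays} a non-empty set $S$ of vertices if it has a \emph{window} for $S$, that is, a non-empty open interval whose points are covered by all vertices of $S$ and by no others. The two \emph{ends} of a track are its leftmost and its rightmost covered point. An end \emph{belongs to} $x$ if $x$ is the only vertex covering it.
\end{definition}

We write $x$ for $\{x\}$ and $xy$ for $\{x,y\}$. We use three ways of giving a vertex $v$ an interval on a track where it has none.

\begin{itemize}
 \item \emph{Open} a new track and put an interval for $v$ on it. This track displays $v$, and both its ends belong to $v$.

 \item \emph{Insert} $v$ at a displayed set $S$, by putting its interval inside a window for $S$. The interval meets exactly the vertices of $S$, and the track now displays $S\cup\{v\}$.

 \item \emph{Attach} $v$ at an end belonging to $x$. Say this is the right end $e$. Choose $\varepsilon>0$ such that $[e-2\varepsilon,e]$ is covered by $x$ alone, and give $v$ the interval $[e-\varepsilon,e+1]$. It meets only $x$. The track now displays $v$ and $xv$, and its right end belongs to $v$.
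\end{itemize}

Inserting and attaching overlap the covered points only within the windows of one set, and leave part of such a window untouched. Hence we have the following.

\begin{obs}\label{obs:keep}
 Under all three operations, every track continues to display whatever it displayed before. An end, and the vertex it belongs to, changes only when we attach at that end.
\end{obs}

\section{Results}\label{sec:results}

\subsection{The Upper Bound}

\begin{theorem}[Knauer and Ueckerdt~\cite{KU}]\label{thm:main}
 Every graph $H$ satisfies $t_\ell(H)\leq\stw(H)$.
\end{theorem}
\begin{proof}
 Let $H$ be a subgraph of a simple $k$-tree $\tilde H$, where $k\geq1$. After adding isolated vertices we may assume $V(H)=V(\tilde H)$. Below, cliques are cliques of $\tilde H$, while edges and neighbors refer to $H$.

 We regard $\tilde H$ as grown from a $k$-clique $C_0$, the last vertex of the initial $(k+1)$-clique being stacked onto $C_0$. Then $C_0$ may be used twice, so we begin with two \emph{stackable} copies of it. When $v$ is stacked onto $C$, this clique ceases to be stackable, and the $k$ cliques
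 \[
  C_u=(C\setminus\{u\})\cup\{v\},\qquad u\in C,
 \]
 become stackable. As $\tilde H$ is simple, all stackings are onto stackable cliques. We maintain a $k$-local representation of the subgraph of $H$ induced by the vertices added so far, subject to the following.

 \medskip
 \noindent\textbf{Invariant.} Every stackable clique $C$ comes with a track $T_u$ displaying $u$ for each $u\in C$, and is of one of two types.
 \begin{description}
  \item[End type:] The tracks $T_u$ are distinct. For some $x\in C$, an end of $T_x$ belongs to $x$ and is reserved for $C$ alone.
  \item[Edge type:] For some edge $xy$ in $C$, the track $T_x$ displays $xy$. The tracks $T_u$ are distinct, except that possibly $T_x=T_y$.
 \end{description}

 To start, let $C_0=\{v_1,\ldots,v_k\}$ and open a track $T_{v_i}$ for each $v_i$. For every edge $v_iv_j$ with $i<j$, insert $v_j$ at $v_i$ on $T_{v_i}$. Then $v_j$ has at most $j$ intervals. Reserve one end of $T_{v_1}$ for each copy of $C_0$.

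 Now let $v$ be stacked onto $C$, and let $N\subseteq C$ be the set of its earlier neighbors. Inserting $v$ at a vertex $u\in C$ always takes place on $T_u$. Each new clique inherits from $C$ the tracks of its old vertices, so we have to provide it with a track $T_v$ and with an end or an edge.

 \begin{description}
  \item[Case 1: $C$ is of edge type, with edge $xy$.]
  Insert $v$ at each $u\in N\setminus\{x,y\}$. If the set $N\cap\{x,y\}$ is non-empty, then $T_x$ or $T_y$ displays it, and we insert $v$ at this set. Finally, open a track $T_v$. This takes at most $(k-2)+1+1$ intervals.

  Every $C_u$ with $u\notin\{x,y\}$ is of edge type, again with edge $xy$. Neither $C_x$ nor $C_y$ contains both $x$ and $y$, so each of them has distinct tracks. We reserve one end of $T_v$ for each.

  \item[Case 2: $C$ is of end type, with an end belonging to $x$, and $N\neq\emptyset$.]
  Insert $v$ at each $u\in N\setminus\{x\}$. If $x\in N$, attach $v$ at the reserved end, and set $T_v=T_x$ and $z=x$. Otherwise, open a track $T_v$ and choose any $z\in N$. This takes at most $(k-1)+1$ intervals.

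  Now $T_z$ displays $zv$, and no two of the $k+1$ tracks coincide, except possibly $T_z$ and $T_v$. So every $C_u$ with $u\neq z$ is of edge type, with edge $zv$. The clique $C_z$ has distinct tracks, and we reserve for it an end of $T_v$ that has just been created by attaching or opening.

  \item[Case 3: $C$ is of end type and $N=\emptyset$.]
  Open $k$ tracks for $v$, one for each $C_u$. That track serves as $T_v$ for $C_u$, and one of its ends is reserved for $C_u$.
 \end{description}

 In each case $v$ has at most $k$ intervals, they lie on distinct tracks, and they meet exactly the vertices of $N$. No earlier vertex has received an interval. By Observation~\ref{obs:keep}, all other stackable cliques still satisfy the invariant, since we attached only at an end reserved for $C$. This completes the induction.
\end{proof}

\subsubsection*{Example}

Let $k=3$ and $H=\tilde H$, and stack $d$ onto $abc$, whose reserved end belongs to $a$. By Case~2, $d$ is attached to $a$ and inserted at $b$ and at $c$. The cliques $abd$ and $acd$ share the displayed edge $ad$, and $bcd$ gets the end belonging to $d$. Next stack $e$ onto $abd$. By Case~1, $e$ is inserted at $ad$ and at $b$, and opens a track. The clique $ade$ keeps $ad$, while $abe$ and $bde$ get the two ends of the new track.

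\subsection{Number of Tracks and Tightness}

In~\cite{KU} the bounds $t(H)\leq k+1$ and $t_\ell(H)\leq k$ come from different covers. The cover above gives both at once.

\begin{corollary}\label{cor:both}
 If $\stw(H)\leq k$, then $H$ is the union of $k+1$ interval graphs such that each vertex lies in at most $k$ of them.
\end{corollary}
\begin{proof}
 We color the tracks with $k+1$ colors as they are opened, so that different tracks of a stackable clique have different colors. The $k$ initial tracks get distinct colors. In Cases~1 and~2 at most one track is opened, and it gets a color missing from the at most $k$ tracks of $C$. In Case~3 the track opened for $C_u$ gets the color of $T_u$. This preserves the condition, and it puts the intervals of every vertex on tracks of distinct colors. Hence the tracks of one color define vertex-disjoint interval graphs, whose union is an interval graph.
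\end{proof}

For completeness we show that Theorem~\ref{thm:main} is best possible. The graph and the idea are those of~\cite[Theorem~15]{KU}.

\begin{proposition}\label{prop:tight}
 For every $k\geq1$ some graph $H$ has $\stw(H)=t_\ell(H)=k$.
\end{proposition}
\begin{proof}
 For $k=1$ take an edge. For $k\geq2$ take the complete bipartite graph with parts $A$ and $B=\{b_1,\ldots,b_n\}$, where $|A|=k-1$ and $n=2(k-1)^2+1$, and add a pendant neighbor $c_i$ to each $b_i$. Fix $a\in A$ and an auxiliary vertex $b_0$. Starting from the clique $A\cup\{b_0,b_1\}$, stack $b_i$ onto $A\cup\{b_{i-1}\}$ for $i\geq2$, and then $c_i$ onto $(A\setminus\{a\})\cup\{b_{i-1},b_i\}$ for $i\geq1$. This shows $\stw(H)\leq k$.

 Suppose $H$ has a $(k-1)$-local representation. The intervals of $A$ have at most $2(k-1)^2$ endpoints and $B$ is independent, so some $b_i$ covers none of these endpoints. An interval of $b_i$ that meets an interval of $A$ is therefore contained in it. As $A$ is independent, $b_i$ has one such interval for each of the $k-1$ vertices of $A$, and thus has no others. But then $c_i$ meets a vertex of $A$, a contradiction. So $k\leq t_\ell(H)\leq\stw(H)\leq k$.
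\end{proof}

\section{Concluding remarks}\label{sec:fur}

Our proof uses simplicity of the $k$-tree only to ensure that a reserved end is claimed at most once. A clique of edge type still satisfies the invariant after a vertex is stacked onto it, and could receive any number of further vertices.

For $k=3$, Theorem~\ref{thm:main} applies to planar graphs of tree-width at most $3$; see~\cite{KU}. All planar graphs have interval number at most $3$~\cite{GKRU}, but to our knowledge the following problem from~\cite[Question~19]{KU} is still open.

\begin{quest}
 Does every planar graph have a $3$-local representation?
\end{quest}

\begin{thebibliography}{9}

\bibitem{GS}
M.~Goetze and L.~Schwebler, \emph{On the computational complexity of local and global covering numbers}, arXiv:2607.18833, 2026.

\bibitem{GSU}
M.~Goetze, P.~Stumpf, and T.~Ueckerdt, \emph{Boundedness and separation in the graph covering number framework}, arXiv:2504.17458, 2025.

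\bibitem{GKRU}
G.~Gu\'egan, K.~Knauer, J.~Rollin, and T.~Ueckerdt, \emph{The interval number of a planar graph is at most three}, arXiv:1805.02947, 2018.

\bibitem{GW}
A.~Gy\'arf\'as and D.~B. West, \emph{Multitrack interval graphs}, Congr. Numer. \textbf{109} (1995), 109--116.

\bibitem{HKU}
D.~Heldt, K.~Knauer, and T.~Ueckerdt, \emph{On the bend-number of planar and outerplanar graphs}, arXiv:1112.3353, 2011.

\bibitem{KU}
K.~Knauer and T.~Ueckerdt, \emph{Three ways to cover a graph}, Discrete Math. \textbf{339} (2016), 745--758; arXiv:1205.1627.

\bibitem{KW}
A.~V. Kostochka and D.~B. West, \emph{Every outerplanar graph is the union of two interval graphs}, Congr. Numer. \textbf{139} (1999), 5--8.

\bibitem{SW}
E.~R. Scheinerman and D.~B. West, \emph{The interval number of a planar graph: Three intervals suffice}, J. Combin. Theory Ser. B \textbf{35} (1983), 224--239.

\bibitem{TH}
W.~T. Trotter and F.~Harary, \emph{On double and multiple interval graphs}, J. Graph Theory \textbf{3} (1979), 205--211.

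\end{thebibliography}

\end{document}
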